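\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newenvironment{Definition}{\refstepcounter{Theorem}\medskip\noindent{\bf Definition \theTheorem}\ }{\medskip}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newenvironment{Proof}{\noindent{\bf Proof}\ }{\qed}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\enspace}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\td}{\operatorname{td}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Rigid Real Closed Fields with Prescribed Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
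\maketitle

\begin{abstract}
We determine which residue fields, value groups and transcendence degrees occur together in a rigid non-Archimedean real closed field. In particular, every transcendence degree $\kappa\ge2$ occurs. We also show that the automorphism groups of real closed fields are exactly the left-orderable groups, and we construct non-Archimedean real closed fields of cardinality $2^{\aleph_0}$ with unique independent pairs. All results are in ZFC.
\end{abstract}

A structure is {\em rigid} when the identity is its only automorphism. Automorphisms of a real closed field respect its order, so the Archimedean real closed fields are rigid for trivial reasons.

Which non-Archimedean ones can be rigid? Shelah \cite{sh} obtained uncountable examples from diamond principles, and Mekler and Shelah \cite{mesh} obtained arbitrarily large examples in ZFC, though not in every cardinality. Answering a question of Enayat, Marker and Steinhorn \cite{ms} built an example of transcendence degree two. Lange \cite{lange} reached every degree $2\le\kappa\le\aleph_0$, and Ghioca, Marker and Steinhorn \cite{gms} reached $\aleph_1$. Marker and Steinhorn also asked whether rigidity restricts the residue field and value group of the natural valuation.

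Our main result, Theorem \ref{main}, settles the problem for all three invariants at once. Let $k\subseteq\R$ be real closed and let $\Gamma\ne0$ be a divisible ordered abelian group. There is a rigid real closed field with residue field $k$, value group $\Gamma$ and transcendence degree $\kappa$ if and only if
\begin{equation}\tag{$*$}
\td(k)+\dim_\Q\Gamma+1\ \le\ \kappa\ \le\ |k((t^\Gamma))|,
\end{equation}
and then there are $2^{\kappa+\aleph_0}$ such fields up to isomorphism. So every pair $(k,\Gamma)$ occurs, as does every cardinal $\kappa\ge2$.

The methods give three further results. Every real closed field has a rigid real closed extension of the same cardinality (Corollary \ref{ext}). Every left-orderable group is the automorphism group of a real closed field (Theorem \ref{groups}); the analog for ordered fields that need not be real closed was known, see \cite{gs}. Finally, there are non-Archimedean real closed fields of cardinality $2^{\aleph_0}$ with unique independent pairs (Theorem \ref{uip}), which solves a problem posed in \cite{gms}. The last two results hold for every o-minimal theory of real closed fields in a countable language.

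\section{Preliminaries}

We write $\td$ for transcendence degree, and $K\gen X$ for the real closure of $K(X)$ in an ambient real closed field. Unless another valuation is named, the residue field and value group of a real closed field are those of its natural valuation. Throughout, $k$ is a real closed subfield of $\R$ and $\Gamma$ is a nonzero divisible ordered abelian group.

For $F$ real closed, the Hahn field $H=F((t^\Gamma))$ is real closed. Let $v(x)$ be the least exponent of $x$, and let $\m=\{x:v(x)>0\}$. The series $\exp x=\sum x^n/n!$ defines a homomorphism $\m\to1+\m$. We call a derivation $D$ of a field containing $H$ {\em exponential} if $D\exp x=(\exp x)Dx$ for all $x\in\m$. Each additive map $\lambda:\Gamma\to\Q$ gives an exponential derivation
$$\partial_\lambda\sum a_\gamma t^\gamma=\sum\lambda(\gamma)a_\gamma t^\gamma,$$
and the common constants of the $\partial_\lambda$ are the elements of $F$. The {\em truncations} of $\sum a_\gamma t^\gamma$ are the series $\sum_{\gamma<\delta}a_\gamma t^\gamma$. We need the following results.

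\begin{itemize}
\item (embedding \cite{mr}) A real closed field with residue field $k$ and value group $\Gamma$ contains a copy of $k$ and embeds in $k((t^\Gamma))$.

\item (Abhyankar's inequality) In an extension of valued fields, the transcendence degree is at least that of the residue field extension plus the rational rank of the quotient of the value groups.

\item (truncation \cite{mr,trunc}) If $Y\subseteq k((t^\Gamma))$ is closed under truncation, then so is $k\gen{t^\Gamma,Y}$.

\item (Ax's theorem \cite[Theorem 3]{ax}) Let $C$ be the field of common constants of a set of derivations of a field of characteristic $0$. Suppose $n\ge1$, the elements $y_1,\dots,y_n$ are $\Q$-linearly independent modulo $C$, and $z_1,\dots,z_n$ are nonzero with $Dz_i=z_iDy_i$ for each of the derivations $D$. Then $\td(C(y,z)/C)\ge n+1$.

\item (restricted exponentiation \cite{dmm}) The field $\R((t^\Gamma))$ expands to a model of the o-minimal theory of $(\R,\exp\restriction[-1,1])$ in which the exponential of an infinitesimal is given by the series above.
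\end{itemize}

In \S\S\ref{fin}--\ref{pairs}, $T$ is a complete o-minimal theory extending the theory of real closed fields in a countable language, and $P$ is its prime model. There $L\gen X$ denotes definable closure, and independence and the dimension of a model refer to definable closure. For pure real closed fields these are the usual algebraic notions. We use cell decomposition, generic continuity and differentiability, and the dimension theory of definable sets without comment (see \cite{vdd}). Two more facts are needed for $L\models T$.

\begin{itemize}
\item (rational points) An $L$-definable subset of $L^N$ with empty interior omits some point of $(0,1)^N\cap\Q^N$. Indeed, only finitely many of its fibers over the first coordinate have interior, so this follows by induction on $N$.

\item (completion \cite{tressl}) There is an elementary extension $\widehat L$ in which $L$ is dense, such that any decreasing sequence of closed intervals of $L$ whose lengths tend to $0$ in $L$ has a unique common point in $\widehat L$. Every automorphism of $L$ extends to $\widehat L$.
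\end{itemize}

\section{Construction of rigid fields of infinite transcendence degree}

We start with the restrictions. The proof extends the observation in \cite{ms} that transcendence degree one is impossible.

\begin{Proposition}\label{nec}
If a rigid real closed field $K$ has residue field $k$, value group $\Gamma\ne0$ and transcendence degree $\kappa$, then $(*)$ holds.
\end{Proposition}

\begin{Proof}
The embedding theorem gives the upper bound, and Abhyankar's inequality gives $\kappa\ge\td(k)+\dim\Gamma$. It remains to exclude equality for finite $\kappa$. In that case $K=k\gen{t_1,\dots,t_r}$, where the $t_i$ are positive and their values form a basis of $\Gamma$. Distinct monomials in the $t_i$ have distinct values, so a polynomial in $t_1,\dots,t_r$ has the sign of the coefficient of its monomial of least value. Hence $t_1\mapsto2t_1$ defines an automorphism of the ordered field $k(t_1,\dots,t_r)$, and this extends to $K$.
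\end{Proof}

\begin{Theorem}\label{main}
Suppose $k$, $\Gamma$ and $\kappa$ satisfy $(*)$. Then, up to isomorphism, there are exactly $2^{\kappa+\aleph_0}$ rigid real closed fields with residue field $k$, value group $\Gamma$ and transcendence degree $\kappa$.
\end{Theorem}

There are only $2^{\kappa+\aleph_0}$ fields of cardinality $\kappa+\aleph_0$, so the task is to construct that many. We treat infinite $\kappa$ here and finite $\kappa$ in \S\ref{fin}.

For an ordered field $M$, let
$$E(M)=\Big\{x\in M:\ \sum x^n/n!\text{ converges in the order topology of }M\Big\}.$$
Isomorphisms of ordered fields preserve $E$. Our plan is to make $E(M)$ encode a well-ordering of a transcendence base of $M$, for enough residue fields $M$ of the field under construction. Coding relations in fields to control automorphisms goes back at least to Fried and Koll\'ar \cite{fk}. We control $E$ by a predimension count of the kind used for exponential fields by Zilber \cite{zilber} and Kirby \cite{kirby}.

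\begin{Definition}
A subfield $L$ of $H=F((t^\Gamma))$ is {\em free} if
$$\td\big(L(y_1,\dots,y_n,\exp y_1,\dots,\exp y_n)/L\big)\ge n$$
whenever $y_1,\dots,y_n\in\m$ are $\Q$-linearly independent.
\end{Definition}

Freeness passes to subfields, directed unions and real closures. By Ax's theorem for the $\partial_\lambda$, the field $F$ is free. The next lemma, whose proof we postpone, supplies the starting point of the construction.

\begin{Lemma}\label{start}
If $\kappa$ is infinite and satisfies $(*)$, there is a free, truncation closed, real closed field $L$ of cardinality $\kappa$ with $k(t^\Gamma)\subseteq L\subseteq k((t^\Gamma))$.
\end{Lemma}

Over a free field, we get only the exponentials that we adjoin.

\begin{Lemma}\label{nonew}
Let $K^0=L\subseteq H$ be free and real closed. Suppose $V^0\subseteq V^1\subseteq\cdots$ are $\Q$-vector spaces with $V^n\subseteq K^n\cap\m$ and $K^{n+1}=K^n\gen{\exp V^n}$. Put $K=\bigcup K^n$ and $V=\bigcup V^n$. Then $\{x\in K\cap\m:\exp x\in K\}=V$.
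\end{Lemma}

\begin{Proof}
We claim that for each finite $Z\subseteq K^n$ there is a finite dimensional $W\subseteq V$ with $Z\cup W\subseteq L\gen{\exp W}$. For $n=0$ take $W=0$. A finite $Z\subseteq K^{n+1}$ is algebraic over $Z_1\cup\exp W_1$ for some finite dimensional $W_1\subseteq V^n$ and some finite $Z_1\subseteq K^n$ containing a basis of $W_1$. If $W_2$ works for $Z_1$, then $W_1+W_2$ works for $Z$.

Now let $x\in K\cap\m$ with $\exp x\in K$, and apply the claim to $\{x,\exp x\}$. The field $L\gen{\exp W}$ has transcendence degree at most $\dim W$ over $L$, and it contains $W+\Q x$ and its exponentials. By freeness, $x\in W$. The other inclusion is clear.
\end{Proof}

For a set $A$ that is algebraically independent over $\Q$ and a relation $R\subseteq A^2$, let $V(A,R)$ be the $\Q$-span of
$$\{a:a\in A\}\ \cup\ \{a^4+a^5:a\in A\}\ \cup\ \{a^2b:(a,b)\in R\}.$$

\begin{Lemma}\label{code}
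If $V=V(A,R)$, then
$$A=\{x\in V:x\ne0,\ x^4+x^5\in V\}\quad\text{and}\quad R=\{(a,b)\in A^2:a^2b\in V\}.$$
\end{Lemma}

\begin{Proof}
The elements of $V$ are polynomials in $\Q[A]$ of degree at most $5$ without constant term. If $x\ne0$ and $x^4+x^5$ both lie in $V$, then $x$ must be a linear form. The degree $4$ part of $x^4+x^5$ is then $x^4$. It is a combination of fourth powers of elements of $A$, so $x=qa$ with $q\in\Q^\times$ and $a\in A$. Comparing the coefficients of $a^4$ and $a^5$ gives $q=1$. The second equality holds because distinct pairs $(a,b)$ give distinct monomials $a^2b$.
\end{Proof}

\head{Proof of Theorem \ref{main} for infinite $\kappa$, from Lemma \ref{start}}

Let $H=k((t^\Gamma))$ and take $L$ from Lemma \ref{start}. Below, $\Delta$ ranges over the nonzero principal convex subgroups of $\Gamma$, that is, the convex subgroups generated by one nonzero element. Put $H_\Delta=k((t^\Delta))$, let $\cO_\Delta$ be its convex hull in $H$, and let $\pi_\Delta:\cO_\Delta\to H_\Delta$ delete all terms with exponent above $\Delta$. This is the residue map of the valuation ring $\cO_\Delta$. Let $\m_\Delta$ consist of $0$ and those $x\in H_\Delta$ for which $v(x)$ is positive and generates $\Delta$. Each $\m_\Delta$ is a $\Q$-vector space closed under products. Elements of different $\m_\Delta$ have disjoint supports, so the sum of the $\m_\Delta$ is direct.

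Suppose $M\supseteq k(t^\Gamma)$ is a truncation closed, real closed subfield of $H$. Then $M_\Delta:=M\cap H_\Delta$ is real closed and equals $\pi_\Delta(M\cap\cO_\Delta)$. Every element of $M_\Delta$ is a quotient of elements of $M\cap\m_\Delta$. Thus any algebraically independent subset of $M\cap\m_\Delta$ extends to a transcendence base of $M_\Delta$ contained in $\m_\Delta$. In $H_\Delta$, the series $\sum x^n/n!$ converges exactly when $x\in\m_\Delta$, and its limit is $\exp x$. As $M_\Delta$ is cofinal in $H_\Delta$,
\begin{equation}\label{E}
E(M_\Delta)=\{x\in M\cap\m_\Delta:\exp x\in M\}.
\end{equation}

\head{The construction}
Fix a set $\cD$ of subgroups $\Delta$ that is well-ordered by inclusion and has union $\Gamma$. Let $\mu_\Delta=|L_\Delta|$, and let $S=(S_\Delta)_{\Delta\in\cD}$ be any family of sets $S_\Delta\subseteq\mu_\Delta$.

Start with $K^0=L$. Given $K^n$, choose for each $\Delta\in\cD$ a well-ordered transcendence base $A^n_\Delta\subseteq\m_\Delta$ of $K^n_\Delta$ over $\Q$, having $A^{n-1}_\Delta$ as an initial segment if $n>0$. Let $R^n_\Delta$ be the strict well-ordering together with the pairs $(a,a)$ for which the ordinal position of $a$ lies in $S_\Delta$. Put
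$$V^n=\sum_{\Delta\in\cD}V(A^n_\Delta,R^n_\Delta),\qquad K^{n+1}=K^n\gen{\exp V^n}.$$
If $x\in K^n\cap\m_\Delta$, every truncation of $\exp x$ other than $\exp x$ itself is a truncation of a partial sum of the exponential series, and so lies in $K^n$. Hence $K^{n+1}$ is truncation closed and the recursion continues.

Let $K$, $A_\Delta$ and $R_\Delta$ be the unions over $n$. Then $|K|=\kappa$, and $A_\Delta$ is a transcendence base of $K_\Delta$. By Lemma \ref{nonew}, equation (\ref{E}) and the directness of the sum of the $\m_\Delta$,
\begin{equation}\label{EK}
E(K_\Delta)=V(A_\Delta,R_\Delta)\ \text{ if }\Delta\in\cD,\qquad E(K_\Delta)=0\ \text{ if }\Delta\notin\cD.
\end{equation}
Each $A_\Delta$ is infinite. Otherwise $K_\Delta$, which has transcendence degree $|A_\Delta|\ge1$, would contain a space of dimension at least $2|A_\Delta|$ together with its exponentials, contradicting the freeness of $\Q$. It follows that $\td(K)=\kappa$ and $|A_\Delta|=|K_\Delta|\ge\mu_\Delta$. In particular, the isomorphism type of $(A_\Delta,R_\Delta)$ determines $S_\Delta$.

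\head{Rigidity}
Fix one such construction for each $S$, and let $K^*=\bigcup_{\Delta\in\cD}K_\Delta$. Call a real closed field $M$ an {\em $S$-field} if $K^*\subseteq M\subseteq K$. It has residue field $k$ and value group $\Gamma$, and $\pi_\Delta(M\cap\cO_\Delta)=K_\Delta$ for all $\Delta$.

\head{Claim}
If $\sigma$ is an isomorphism from an $S$-field $M$ onto an $S'$-field $M'$, then $S=S'$ and $\sigma(x)=x$ for all $x\in M$.

\medskip
Since $\sigma$ preserves the natural valuation, it induces an automorphism of the ordered group $\Gamma$. If this sends $\Delta$ to $\Delta'$, then $\sigma$ induces an isomorphism $\sigma_\Delta:K_\Delta\to K'_{\Delta'}$ with $\sigma_\Delta\pi_\Delta=\pi_{\Delta'}\sigma$, where $K'$ is the field built from $S'$. By (\ref{EK}), the map $\Delta\mapsto\Delta'$ restricts to an order automorphism of $\cD$. As $\cD$ is well-ordered, $\Delta'=\Delta$ for $\Delta\in\cD$.

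By (\ref{EK}) and Lemma \ref{code}, $\sigma_\Delta$ carries $(A_\Delta,R_\Delta)$ isomorphically onto the corresponding structure for $S'$. Thus $S=S'$. Now $\sigma_\Delta$ is an automorphism of the well-ordered set $A_\Delta$. So it fixes $A_\Delta$ pointwise, and therefore fixes its real closure $K_\Delta$. For $x\in M$ we obtain $\pi_\Delta(\sigma x)=\pi_\Delta(x)$ for all sufficiently large $\Delta\in\cD$. These subgroups exhaust $\Gamma$, so $\sigma x=x$. This proves the Claim, and shows that every $S$-field is rigid.

\head{Counting}
Let $\nu=\sum_{\Delta\in\cD}\mu_\Delta\le\kappa$. If $\nu=\kappa$, the $2^\kappa$ choices of $S$ give non-isomorphic fields. Suppose $\nu<\kappa$, and fix $S$. We check by induction that $\td(K^n/L)\le\nu$ and $|K^n_\Delta|\le\nu$ for $\Delta\in\cD$. These bounds at $n$ give $|V^n|\le\nu$, and hence $\td(K^{n+1}/L)\le\nu$. Abhyankar's inequality for $\cO_\Delta$ then gives $\td(K^{n+1}_\Delta/L_\Delta)\le\nu$, as required. So $|K^*|\le\nu$, and a transcendence base of $K$ over $K^*$ has size $\kappa$. Its subsets of size $\kappa$ generate $2^\kappa$ distinct $S$-fields of transcendence degree $\kappa$. By the Claim, no two are isomorphic.
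\qed

For the proof of Lemma \ref{start}, we need a way to enlarge free fields.

\begin{Lemma}\label{der}
Let $L\subseteq H=F((t^\Gamma))$ be free and let $s\in H$. If some exponential derivation $D$ vanishes on $L$ and has $Ds\ne0$, then $L(s)$ is free.
\end{Lemma}

\begin{Proof}
Let $C\supseteq L$ be the constant field of $D$, and let $y_1,\dots,y_n\in\m$ be linearly independent over $\Q$. Changing the basis of their span does not affect the relevant transcendence degrees. So we may assume that $y_1,\dots,y_r\in C$ and that $y_{r+1},\dots,y_n$ are linearly independent modulo $C$. Note that $\exp y_i\in C$ for $i\le r$.

If $r=n$, then $s$ is transcendental over $C\supseteq L(y,\exp y)$, so adjoining $s$ to the base does not lower the transcendence degree of $(y,\exp y)$. If $r<n$, then freeness of $L$ and Ax's theorem give
$$\td(L(y,\exp y)/L)\ge r+(n-r+1)=n+1,$$
and adjoining $s$ lowers this by at most one.
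\end{Proof}

\head{Proof of Lemma \ref{start}}

Let $H=k((t^\Gamma))$, and note that $\kappa\ge|k|+|\Gamma|$. For a $\Q$-basis $B$ of $\Gamma$, let $H_B$ be the $k$-vector space of series with support in $B$. We first show that $k\gen{H_B}$ is free. Any finite dimensional subspace of $H_B$ has a basis $s_1,\dots,s_m$ for which there are $\beta_1,\dots,\beta_m\in B$ such that the coefficient of $t^{\beta_i}$ in $s_j$ is $\delta_{ij}$. If $\lambda_i:\Gamma\to\Q$ is the coordinate function of $\beta_i$, then $\partial_{\lambda_i}s_j=\delta_{ij}t^{\beta_i}$. By Lemma \ref{der} and induction, $k(s_1,\dots,s_m)$ is free. Thus $k\gen{H_B}$ is free, and so is its subfield $k\gen{t^\Gamma}$.

\head{Case 1} $\kappa\le2^{\aleph_0}$.

If $|k\gen{t^\Gamma}|=\kappa$, we are done. Otherwise it suffices to properly enlarge any free, truncation closed, real closed $L\supseteq k\gen{t^\Gamma}$ with $|L|<2^{\aleph_0}$ to a field $L\gen s$ with the same properties, since we can repeat this $\kappa$ times.

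Regard $H'=\R((t^\Gamma))$ as an o-minimal structure with restricted exponentiation, and fix $\gamma>0$. The definable closure of $L$ in $H'$ has cardinality $|L|$, so some $s\in\Q[[t^\gamma]]$ lies outside it. Extend $s$ to a basis of $H'$ over $L$ for definable closure. Each element of $H'$ has the form $f(s,b)$, where $b$ is a tuple of other basis elements and $f$ is $L$-definable and $C^1$ near $(s,b)$. Set
$$Df(s,b)=\frac{\partial f}{\partial x_1}(s,b).$$
Two $L$-definable functions that agree at an independent tuple agree near it, so $D$ is well defined. By the product and chain rules, it is an exponential derivation. It vanishes on $L$ and $Ds=1$, so $L\gen s$ is free. The proper truncations of $s$ are polynomials in $t^\gamma$, so $L\gen s$ is truncation closed.

\head{Case 2} $\kappa>2^{\aleph_0}$.

It suffices to find a basis $B$ with $|H_B|\ge\kappa$. Indeed, take $\kappa$ elements of $H_B$ and close under truncation. As $|\Gamma|\le\kappa$, we obtain a set $Y\subseteq H_B$ of size $\kappa$, and $L=k\gen{t^\Gamma,Y}$ is as required.

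Let $\theta$ be the least cardinal such that $\Gamma$ has no well-ordered subset of size $\theta$. It is uncountable. We show that $\theta$ is regular. Suppose instead that its cofinality is $\rho<\theta$. For infinite $\mu<\theta$, let $\Gamma_\mu$ be the set of $\gamma$ for which $[0,|\gamma|]$ has no well-ordered subset of size $\mu$. These sets form an increasing chain of convex subgroups.

If the chain is not eventually constant, choose an increasing sequence $(\mu_i)_{i<\rho}$ cofinal in $\theta$ and positive $\gamma_i\in\Gamma_{\mu_{i+1}}\setminus\Gamma_{\mu_i}$. The intervals $[\gamma_i,2\gamma_i]$ are disjoint and increasing, and the $i$th contains a well-ordered set of size $\mu_i$. If the chain is constant from $\mu$ on, we may assume $\mu\ge\rho$. A well-ordered set of size $\mu^+<\theta$ meets each coset of $\Gamma_\mu$ in at most $\mu$ points. It therefore contains an increasing sequence $(\gamma_i)_{i<\rho}$ of elements of distinct cosets, and each $[\gamma_i,\gamma_{i+1})$ has well-ordered subsets of all sizes below $\theta$. Either way, a union over $i<\rho$ produces a well-ordered set of size $\theta$, a contradiction.

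Next we recall the classical argument that $|\Gamma|\le2^{<\theta}$. Fix an auxiliary well-ordering of $\Gamma$. Given $\gamma$, let $p_\xi$ be the first element that differs from all earlier $p_\zeta$ and lies on the same side of each of them as $\gamma$ does. Stop when $p_\xi=\gamma$. The $p_\xi$ below $\gamma$ increase and those above $\gamma$ decrease. Since $\Gamma=-\Gamma$, we stop in fewer than $\theta$ steps. The binary sequence recording the sides determines $\gamma$, which gives the bound. Supports of series have size less than $\theta$, so by regularity
$$\kappa\le|H|\le(2^{<\theta})^{<\theta}=2^{<\theta}.$$

If $\theta=\lambda^+$, then $\lambda$ is uncountable because $2^\lambda>2^{\aleph_0}$. A well-ordered subset of $\Gamma$ of size $\lambda$ then has a linearly independent subset of size $\lambda$, which we extend to a basis $B$. If $\theta$ is a limit cardinal, choose recursively, for each uncountable successor cardinal $\lambda<\theta$, a well-ordered set of size $\lambda$ that is linearly independent over the span of the earlier sets. This is possible since that span has size less than $\lambda$. Extend the union to a basis $B$. In both cases, $B$ has at least $2^{<\theta}$ well-ordered subsets, and so $|H_B|\ge\kappa$.
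\qed

\begin{Corollary}\label{ext}
Every real closed field $F$ has a rigid real closed extension of cardinality $|F|$.
\end{Corollary}

\begin{Proof}
Work in $F((t^\Q))$. By Lemma \ref{der}, $K^0=F\gen t$ is free. Given $K^n$, choose a transcendence base $A^n\subseteq\m$ of $K^n$ over $\Q$ and a strict well-ordering $R^n$ of it, end-extending the previous choice. Put $K^{n+1}=K^n\gen{\exp V(A^n,R^n)}$. Let $K$, $A$ and $R$ be the unions, so that $|K|=|F|$. Since $K$ is cofinal in $F((t^\Q))$, we have $E(K)=\{x\in K\cap\m:\exp x\in K\}$, which is $V(A,R)$ by Lemma \ref{nonew}. By Lemma \ref{code}, every automorphism of $K$ preserves the well-ordered transcendence base $A$, and hence is trivial.
\end{Proof}

\section{Construction of fields of finite degree and of fields with prescribed automorphisms}\label{fin}

We now work with an o-minimal theory $T$ as in the Preliminaries. Call $u\in L$ a {\em scale} for $L$ if $u>P$ and $P\gen u$ is cofinal in $L$. In that case, for every positive $\delta\in L$ there is an everywhere positive $\emptyset$-definable function $\varepsilon$ with $\varepsilon(u)<\delta$.

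\begin{Theorem}\label{one}
If $L\models T$ has finite dimension and has a scale, then $L\gen y$ is rigid for $2^{\aleph_0}$ elements $y\in\widehat L\setminus L$.
\end{Theorem}

\begin{Theorem}\label{groups}
Let $G$ be a left-orderable group and let $\kappa\ge|G|$ be infinite. Then $T$ has a non-Archimedean model of dimension $\kappa$ whose automorphism group is isomorphic to $G$.
\end{Theorem}

A group acting faithfully on a linear order by automorphisms is left-orderable. So Theorem \ref{groups} characterizes the automorphism groups of models of $T$.

Both proofs diagonalize against definable maps, following \cite{ms} and \cite{lange}. The difference is that we adjoin limits over an arbitrary base with a scale, and may use one approximation scheme at many points simultaneously.

\begin{Definition}
A {\em window} for $a\in L^d$ is a pair $J=(g_0,g_1)$ of $\emptyset$-definable functions with $g_0(a)<g_1(a)$. If $a'$ has the same type as $a$, we put $J(a')=[g_0(a'),g_1(a')]$. A window $J'$ {\em refines} $J$ if $J'(a)\subseteq J(a)$.
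\end{Definition}

\begin{Lemma}\label{key}
Let $u$ be a scale for $L$. Let $a=a^1,\dots,a^m\in L^d$ be distinct tuples of the same type, each independent and each with first coordinate $u$. Let $\Phi:L^m\to L^{d+1}$ be $L$-definable. Then every window $J$ for $a$ has a refinement $J'$ such that one of the following holds.
\begin{enumerate}
\item[(i)] For every $y\in\prod_jJ'(a^j)$ there is $j$ with $\Phi(y)=(a^j,y_j)$.
\item[(ii)] Some $\emptyset$-definable set $Z$ contains $\{a\}\times J'(a)$ and is disjoint from $\Phi(\prod_jJ'(a^j))$.
\end{enumerate}
\end{Lemma}

Both alternatives persist under refinement and in elementary extensions.

\head{Proof of Theorem \ref{one} from Lemma \ref{key}}

Extend the scale to a basis $a$ of $L$. Every closed interval of $L$ with distinct endpoints is given by a window for $a$. Since $L$ is countable, we can build a binary tree of nested closed intervals, disjoint on each level, such that each interval on level $n$ omits the $n$th element of $L$, is shorter than the $n$th positive element of $L$, and satisfies Lemma \ref{key}, with $m=1$, for the $n$th $L$-definable map. The branches determine $2^{\aleph_0}$ points $y\in\widehat L\setminus L$.

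If $\sigma$ is an automorphism of $L\gen y$, then $\sigma(a,y)=\Phi(y)$ for some $L$-definable $\Phi$. As $\sigma$ preserves $\emptyset$-definable sets, (ii) is impossible for $\Phi$. Thus $\sigma(a,y)=(a,y)$, and $\sigma$ is the identity.
\qed

\head{Proof of Theorem \ref{main} for finite $\kappa$}

The field $k\gen{t^\Gamma}$ has transcendence degree $d=\td(k)+\dim\Gamma<\kappa$. Since $\Gamma$ is finite dimensional, some $\gamma>0$ generates it as a convex subgroup, and $t^{-\gamma}$ is a scale. A dense extension has the same scale, residue field and value group. So we can apply Theorem \ref{one} $\kappa-d$ times in succession. In the last step we obtain rigid fields $L\gen y$ with the required invariants for $2^{\aleph_0}$ values of $y$. If $a$ is a basis of $L$, the types $\tp(a,y)$ are distinct, by density. A countable field realizes only countably many types, so there are $2^{\aleph_0}$ isomorphism types among these fields.
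\qed

\head{Proof of Theorem \ref{groups} from Lemma \ref{key}}

We first represent $G$ by a linearly ordered graph. Such representations are known (see \cite{enayat}), but we need one of size $\kappa$ without isolated vertices. Fix a left ordering of $G$. Let $C$ be a well-ordered set of size $\kappa$ containing distinct elements $c_h$ for $h\ge1$ in $G$. Let $I$ be the ordered sum of $C$, $G$ and $G\times G^{>1}$, the last ordered lexicographically. Join any two elements of $C$, join each $g\in G$ to $c_1$, and join each $(g,h)$ to $c_h$, $g$ and $gh$.

Left translation, acting trivially on $C$ and on the second coordinate of $(g,h)$, gives automorphisms of this ordered graph. There are no others. An automorphism $\tau$ preserves $C$, which is the set of vertices lying in a triangle, and so fixes $C$ pointwise. It therefore preserves $G$ and each $G\times\{h\}$. The neighbors of $(g,h)$ in $G$ are $g<gh$, so $\tau(g,h)=(\tau g,h)$ and $\tau(gh)=\tau(g)h$. Hence $\tau$ is a left translation.

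Let $L_I=P\gen{(x_i)_{i\in I},u}$, where $x_i>P\gen{x_j:j<i}$ and $u>P\gen{x_i:i\in I}$. By o-minimality, the type of $(x_{i_1},\dots,x_{i_n},u)$ for $i_1<\dots<i_n$ depends only on $n$.

We check that $u$ is a scale, by a standard argument on growth (compare \cite{dm}). Consider $f(x,u)$, where $x$ is a tuple of distinct $x_i$ and $f$ is $\emptyset$-definable. The point $(x,u)$ lies in a $\emptyset$-definable open cell $\{(z,w):z\in U,\ w>r(z)\}$ on which $f$ is continuous. Let $\psi(w)$ be the maximum of $|f(z,w)|$ on the closed bounded set of those $z$ with $|z|\le w$, with distance at least $1/w$ from the complement of $U$, and with $r(z)+1\le w$. For $w=u$ this set contains $x$. So $|f(x,u)|\le\psi(u)\in P\gen u$.

For a pair $e=(i,j)$ with $i<j$, put $a^e=(u,x_i,x_j)$. These tuples are independent and have the same type. A {\em requirement} consists of $n$, a nonempty list of distinct increasing pairs $e_1,\dots,e_m$ from $\{1,\dots,n\}$, and a $\emptyset$-definable map $\Psi$ from $(1+n+m)$-tuples to $4$-tuples. To meet it, choose any $i_1<\dots<i_n$ in $I$, identify $\ell$ with $i_\ell$, and apply Lemma \ref{key} to $a^{e_1},\dots,a^{e_m}$ and
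$$\Phi(y)=\Psi(u,x_{i_1},\dots,x_{i_n},y).$$
The conclusion is a first order property of $(x_{i_1},\dots,x_{i_n},u)$, so it holds for {\em every} choice of $i_1<\dots<i_n$. There are only countably many requirements. Thus we can choose successively refining windows $J_0,J_1,\dots$ that meet them all, with $J_n(a^e)$ shorter than the $n$th positive element of $P\gen u$. Let $y_e\in\widehat{L_I}$ be the common point of the intervals $J_n(a^e)$, and set
$$K=L_I\gen{y_e:e\text{ is an edge of }I}.$$
This model is non-Archimedean and has dimension $\kappa$.

Let $\sigma$ be an automorphism of $K$ and let $e$ be an edge. We can write $\sigma(a^e,y_e)=\Phi(y_{e_1},\dots,y_{e_m})$, where $\Phi$ comes from a requirement and the $e_j$ are edges. Alternative (ii) would give a $\emptyset$-definable set containing $(a^e,y_e)$ but not its image. So $\sigma(a^e)=a^{e_j}$ for some $j$. The same applies to $\sigma^{-1}$, and every vertex lies on an edge. It follows that $\sigma$ fixes $u$ and permutes the $x_i$ by an automorphism of the ordered graph. This permutation determines $\sigma$ on $L_I$, and hence on $K$ by density.

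Conversely, an automorphism of the ordered graph induces an automorphism of $L_I$ fixing $u$. Its extension to $\widehat{L_I}$ permutes the $y_e$ for edges $e$, and so preserves $K$.
\qed

\head{Proof of Lemma \ref{key}}

Suppose no refinement of $J=(g_0,g_1)$ satisfies (i) or (ii). Let $g=(g_0+g_1)/2$, and let $p_1,\dots,p_N$ list the monomials of degree at most $m$ in $d$ variables. Polynomials of this degree take arbitrary values at any $m+1$ distinct points. For $q\in L^N$ put
$$h_q(x)=g(x)+\varepsilon(x_1)\sum_\ell q_\ell p_\ell(x),\qquad y(q)=(h_q(a^1),\dots,h_q(a^m)).$$
Here $\varepsilon$ is $\emptyset$-definable, everywhere positive, and so small at $u$ that $y(q)$ is interior to $\prod_jJ(a^j)$ for all $q\in(0,1)^N$. The map $q\mapsto y(q)$ is affine and onto $L^m$, and hence open. Since $a$ is independent, it lies in a $\emptyset$-definable open set $U$ on which $g$ and $\varepsilon(x_1)$ are continuous.

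If $q\in(0,1)^N$ is rational, then $h_q$ is $\emptyset$-definable. Given a neighborhood $O$ of $y(q)$, choose a positive $\emptyset$-definable $\eta$ that is small enough at $u$. Then the windows
$$J^-=(h_q-2\eta(x_1),\,h_q-\eta(x_1)),\qquad J^+=(h_q+\eta(x_1),\,h_q+2\eta(x_1))$$
refine $J$ and satisfy $\prod_jJ^\pm(a^j)\subseteq O$.

Write $\Phi=(\Phi',\Phi'')$, with $\Phi'$ taking values in $L^d$, and let
$$Y_0=\{y:\Phi(y)=(a^j,y_j)\text{ for some }j\},\qquad Y_1=\{y:\Phi'(y)\notin U\}.$$
Let $X$ be the union of the boundaries of $Y_0$ and $Y_1$ and the closure of the set of discontinuities of $\Phi$. It has empty interior.

Consider a rational $q\in(0,1)^N$ with $y(q)\notin X$. If $y(q)\in Y_0$, then $Y_0$ is a neighborhood of $y(q)$, and a suitable $J^+$ satisfies (i). If $y(q)\in Y_1$, we get (ii) in the same way, with $Z=U\times L$. So $y(q)$ lies in neither set, and $\Phi''-h_q\circ\Phi'$ is continuous at $y(q)$. If this function is positive at $y(q)$, then a suitable $J^-$ satisfies (ii) with $Z=\{(x,w):w<h_q(x)\}$. If it is negative, we use $J^+$ and $\{(x,w):w>h_q(x)\}$. Therefore $q$ belongs to the $L$-definable set
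$$Q=\big\{q\in L^N:\ y(q)\notin Y_0\ \text{ and }\ \Phi''(y(q))=h_q(\Phi'(y(q)))\big\}.$$

Thus $Q\cup\{q:y(q)\in X\}$ contains every rational point of $(0,1)^N$. The second set has empty interior, so $Q$ has an interior point $q$. Put $b=\Phi'(y(q))$. If $b=a^j$, then $\Phi(y(q))=(a^j,h_q(a^j))$, contrary to $y(q)\notin Y_0$. Hence some polynomial $p=\sum r_\ell p_\ell$ over $L$ vanishes at every $a^j$ but not at $b$. For small $\delta>0$ we have $q+\delta r\in Q$ and $y(q+\delta r)=y(q)$. The definition of $Q$ now gives $h_{q+\delta r}(b)=h_q(b)$. This says that $\delta\,\varepsilon(b_1)p(b)=0$, a contradiction.
\qed

\section{Construction of fields with unique independent pairs}\label{pairs}

Following \cite{gms}, a model $K$ has {\em unique independent pairs} if each independent pair in $K^2$ is the only realization of its type in $K^2$. In dimension at least two this implies rigidity. Using bounds on heights, Ghioca, Marker and Steinhorn built non-Archimedean real closed fields with this property in all transcendence degrees $2\le\kappa\le\aleph_1$. We obtain the full range.

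\begin{Theorem}\label{uip}
Let $\kappa\ge2$. Then $T$ has a non-Archimedean model of dimension $\kappa$ with unique independent pairs if and only if $\kappa\le2^{\aleph_0}$.
\end{Theorem}

Let $L=P\gen u$ with $u>P$. A {\em box} is a product of closed intervals of $L$ with distinct endpoints. The following lemma is a several variable counterpart of the main lemma of \cite[\S5]{gms}.

\begin{Lemma}\label{two}
Let $m\ge1$ and let $\Phi,\Psi:L^{1+m}\to L^2$ be $\emptyset$-definable. Every box $O\subseteq L^m$ contains a box on which one of the following holds for all $y$.
\begin{enumerate}
\item[(i)] $\Phi(u,y)=\Psi(u,y)$.
\item[(ii)] $\Phi(u,y)$ or $\Psi(u,y)$ lies in a fixed $\emptyset$-definable set of dimension at most one.
\item[(iii)] $\Phi(u,y)\in Z$ and $\Psi(u,y)\notin Z$, for a fixed $\emptyset$-definable set $Z$.
\end{enumerate}
\end{Lemma}

\head{Proof of Theorem \ref{uip} from Lemma \ref{two}}

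Suppose $K$ has unique independent pairs, and fix $a\in K\setminus P$. The map $b\mapsto\tp(a,b)$ is injective on $K\setminus P\gen a$, so $|K|\le2^{\aleph_0}$.

For existence we use a perfect set construction in the manner of Mycielski \cite{myc}. List all pairs $(\Phi,\Psi)$ as in the lemma and all $L$-definable subsets of the spaces $L^m$ with empty interior. Build a binary tree of nested closed intervals such that those on level $n$ are disjoint and shorter than the $n$th positive element of $L$. By finitely many shrinkings on level $n$, arrange also that every product of distinct intervals on that level, with the appropriate number of factors, satisfies the lemma for each of the first $n$ pairs and avoids each of the first $n$ sets.

The branches give $2^{\aleph_0}$ points of $\widehat L$ that are independent over $L$. Adjoin enough of them to $L$ to obtain a model $K$ of dimension $\kappa$. Any $b,b'\in K^2$ can be written as $b=\Phi(u,y)$ and $b'=\Psi(u,y)$, where $y$ is a tuple of distinct points from the tree. If $b$ is independent and $b'$ has the same type, then (ii) and (iii) fail at $y$. So $b=b'$.
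\qed

\head{Proof of Lemma \ref{two}}

Let $Z_0$ be the set of $z\in L^2$ such that $\Phi^{-1}(z)$ or $\Psi^{-1}(z)$ has dimension at least $m$. It is $\emptyset$-definable and has dimension at most one. Assume that no box in $O$ satisfies (i) or (ii). After shrinking $O$, we may then assume that $\Phi(u,y)$ and $\Psi(u,y)$ are continuous in $y$, distinct, and outside $Z_0$ for all $y\in O$.

Write the center of $O$ as $g(u)$, with $g:L\to L^m$ $\emptyset$-definable. For $q=(q_0,q_1)\in L^m\times L^m$, put
$$h_q(x)=g(x)+\varepsilon(x)(q_0+xq_1).$$
Here $\varepsilon$ is $\emptyset$-definable, everywhere positive, and so small at $u$ that $h_q(u)$ is interior to $O$ for all $q\in(0,1)^{2m}$.

Call $q$ {\em bad} if $y=h_q(u)$ lies in $O$ and, for some $x\ne u$, one of $\Phi,\Psi$ sends $(x,h_q(x))$ into $\{\Phi(u,y),\Psi(u,y)\}$. For fixed $y\in O$, the points $(x,w)$ that $\Phi$ or $\Psi$ sends into this pair form a set of dimension at most $m-1$. For each such point with $x\ne u$, exactly one $q$ has $h_q(u)=y$ and $h_q(x)=w$. The bad $q$ therefore form an $L$-definable set of dimension at most $2m-1$.

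Choose a rational $q\in(0,1)^{2m}$ that is not bad, and put $y=h_q(u)$. The sets
$$C=\{\Phi(x,h_q(x)):x\in L\},\qquad C'=\{\Psi(x,h_q(x)):x\in L\}$$
are $\emptyset$-definable and have dimension at most one. By the choice of $q$, the point $z=\Phi(u,y)$ lies in $C\setminus C'$, and $z'=\Psi(u,y)$ lies in $C'\setminus C$. Moreover, $z\notin P^2$. Otherwise $\{x:\Phi(x,h_q(x))=z\}$ would be a $\emptyset$-definable set containing $u$, hence infinite, and $q$ would be bad. Similarly $z'\notin P^2$.

The frontiers of $C$ and $C'$ are finite and $\emptyset$-definable, so they lie in $P^2$. Thus $\dist(z,C')>0$ and $\dist(z',C)>0$. By continuity, (iii) holds on a box around $y$ with $Z=\{w:\dist(w,C)<\dist(w,C')\}$.
\qed

\section{Remarks and Questions}

\begin{enumerate}
\item Marker and Steinhorn \cite[\S3]{ms} point out that, when $k$ has positive transcendence degree, a field $k\gen{x,y}$ with $x$ infinite can have automorphisms that move $k$. Theorem \ref{one} shows that if $\td(k)$ is finite, a suitable choice of $y$ eliminates these automorphisms as well.

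\item Theorems \ref{groups} and \ref{uip} together give rigid non-Archimedean models of $T$ in every dimension $\kappa\ge2$. We have proved Theorem \ref{main} and Corollary \ref{ext} only for pure real closed fields. Does every model of $T$ have a rigid elementary extension of the same cardinality? The proof of Theorem \ref{groups} depends on the base model realizing only countably many types, while the proof of Corollary \ref{ext} breaks down when exponentiation is definable.

\item Theorem \ref{groups} does not prescribe the residue field or the value group. For given $k$ and $\Gamma$, which left-orderable groups are automorphism groups of real closed fields with these invariants?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{ax} J. Ax, On Schanuel's conjectures, {\em Ann. of Math.} 93 (1971), 252--268.
\bibitem{vdd} L. van den Dries, {\em Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.
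\bibitem{trunc} L. van den Dries, Truncation in Hahn fields, in {\em Valuation Theory in Interaction}, European Mathematical Society, 2014, 578--595.
\bibitem{dmm} L. van den Dries, A. Macintyre and D. Marker, The elementary theory of restricted analytic fields with exponentiation, {\em Ann. of Math.} 140 (1994), 183--205.
\bibitem{dm} L. van den Dries and C. Miller, Geometric categories and o-minimal structures, {\em Duke Math. J.} 84 (1996), 497--540.
\bibitem{enayat} A. Enayat, Automorphism groups of models of set theory, arXiv:2611.41031.
\bibitem{fk} E. Fried and J. Koll\'ar, Automorphism groups of fields, in {\em Universal Algebra (Esztergom, 1977)}, North-Holland, 1982.
\bibitem{gms} D. Ghioca, D. Marker and C. Steinhorn, Finding suitably generic points on curves with an application to the construction of rigid real closed fields, arXiv:2608.18652.
\bibitem{gs} R. G\"obel and S. Shelah, Characterizing automorphism groups of ordered abelian groups, arXiv:math/0112264.
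\bibitem{kirby} J. Kirby, Exponential algebraicity in exponential fields, {\em Bull. London Math. Soc.} 42 (2010), 879--890.
\bibitem{lange} M. Lange, Some more rigid real closed fields, arXiv:2608.16766.
\bibitem{ms} D. Marker and C. Steinhorn, Rigid real closed fields, arXiv:2407.00542.
\bibitem{mesh} A. Mekler and S. Shelah, Some compact logics---results in ZFC, {\em Ann. of Math.} 137 (1993), 221--248.
\bibitem{mr} M.-H. Mourgues and J.-P. Ressayre, Every real closed field has an integer part, {\em J. Symbolic Logic} 58 (1993), 641--647.
\bibitem{myc} J. Mycielski, Independent sets in topological algebras, {\em Fund. Math.} 55 (1964), 139--147.
\bibitem{sh} S. Shelah, Models with second order properties IV. A general method and eliminating diamonds, {\em Ann. Pure Appl. Logic} 25 (1983), 183--212.
\bibitem{tressl} M. Tressl, Pseudo completions and completions in stages of o-minimal structures, {\em Arch. Math. Logic} 45 (2006), 983--1009.
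\bibitem{zilber} B. Zilber, Pseudo-exponentiation on algebraically closed fields of characteristic zero, {\em Ann. Pure Appl. Logic} 132 (2005), 67--95.
\end{thebibliography}

\end{document}
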